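\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wstar}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tan}{Tan}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A pointwise boundary criterion for weak$^*$ lower semicontinuity of signed functionals on $\BV$, and its exact range of validity}
\author{Claude}
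\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study weak$^*$ lower semicontinuity in $\BV$ of signed integral functionals with linear growth and free boundary values. On $C^1$ domains, and on all asymptotically flat domains, we show that it is equivalent to quasiconvexity together with the pointwise inequality $f^\infty(x,a\otimes\nu)\ge0$ at the boundary. The integrand need not have a recession function. For maps with at least as many components as variables, the asymptotically flat domains are exactly the Lipschitz domains on which a rank-one criterion exists. If a recession function exists at boundary points, we obtain a criterion on tangent sets for every Lipschitz domain, and we extend the characterization of Bene\v{s}ov\'a, Kr\"omer and Kru\v{z}\'{\i}k to all bounded open sets. Counterexamples show that the remaining assumptions cannot be dropped.
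\end{abstract}

\section{Introduction}

Let $\Omega\subset\RR^N$ be open and bounded. The object of this paper is the functional
\begin{equation}\label{defF}
F(u):=\int_\Omega df(x,Du),\qquad u\in\BV(\Omega;\RR^M),
\end{equation}
where $Du=\nabla u\,\cL^N+D^su$ is the Lebesgue decomposition,
\[
df(x,Du):=f(x,\nabla u)\,dx+f^\infty\Big(x,\frac{dD^su}{d|D^su|}\Big)\,d|D^su|,
\qquad
f^\infty(x,\xi):=\limsup_{t\to\infty}\frac{f(x,t\xi)}{t}.
\]
The integrand has linear growth and no sign, and no boundary values are prescribed. We ask when $F$ is weakly$^*$ lower semicontinuous.

For nonnegative integrands, the answer is quasiconvexity \cite{AD,FM}. Kristensen and Rindler \cite{KRa,KRb} treated signed integrands when the trace is fixed or penalized; see \cite{ADR} for more general differential constraints. With free boundary values, concentrations at $\partial\Omega$ can carry negative energy. Building on the case of superlinear growth \cite{Kro}, Bene\v{s}ov\'a, Kr\"omer and Kru\v{z}\'{\i}k \cite{BKK} showed that $F$ is weakly$^*$ lower semicontinuous if and only if $f$ is quasiconvex and of \emph{quasi-sublinear growth from below} at every boundary point. They assume that $\BV(\Omega)$ embeds compactly into $L^1(\Omega)$ and that $f$ has a jointly continuous recession function, that is, $f(y,t\zeta)/t$ converges as $(y,\zeta,t)\to(x,\xi,\infty)$.

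The second assumption excludes some quasiconvex functions, even $x$-independent ones \cite{Mul}. Moreover, the boundary condition of \cite{BKK} is an integral inequality over an infinite-dimensional class of test maps. Ba\'{\i}a, Kr\"omer and Kru\v{z}\'{\i}k, who used it to describe Young measures on $C^1$ domains, observed that it implies
\begin{equation}\label{point}
f^\infty(x,a\otimes\nu)\ge0\quad\text{for all }a\in\RR^M,
\end{equation}
where $\nu$ is the outer normal at $x$ \cite[Lemma 2.10 of the arXiv version]{BaKK}. Two examples indicate how far \eqref{point} is from being sufficient.

\begin{ex}\label{ex:KK}
Let $g$ be quasiconvex and positively $1$-homogeneous, let $H_\nu:=\{y\cdot\nu<0\}$, and let $\varphi\in C_c^\infty(\RR^N;\RR^M)$. Then $\int_{H_\nu}\nabla\varphi=a\otimes\nu$ for some $a$. By a theorem of Kirchheim and Kristensen \cite[Corollary 1.2]{KK}, $g$ has a linear minorant that touches it at $a\otimes\nu$. Hence $\int_{H_\nu}g(\nabla\varphi)\ge g(a\otimes\nu)$. So, for $C^1$ domains and under the assumptions of \cite{BKK}, the sufficiency of \eqref{point} follows by combining \cite{BKK} and \cite{KK}.
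\end{ex}

\begin{ex}\label{ex:corner}
For a unit vector $e\in\RR^N$ and $\xi\in\RR^{N\times N}$ let
\begin{equation}\label{fe}
f_e(\xi):=|\xi-\xi^T|+|\tr\xi|-\tr\xi+e\cdot\xi e .
\end{equation}
This function is convex. It is nonnegative on all matrices $\xi=a\otimes b$, because
\[
|\xi-\xi^T|+|\tr\xi|\ge|a||b|\ge a\cdot(I-e\otimes e)b .
\]
Now take $\Omega=(0,1)^2$, $e=(1,1)/\sqrt2$ and $u_n(x)=\zeta_n(x)\,x/(|x|^2\log n)$. Here $\zeta_n=1$ for $n^{-2}\le|x|\le n^{-1}$, $\zeta_n=0$ for $|x|\le n^{-2}/2$ and for $|x|\ge2/n$, and $|\nabla\zeta_n|\le C/|x|$. Then $u_n\wstar0$ in $\BV$, but
\[
F(u_n)\to-\int_{-\pi/4}^{\pi/4}\cos2s\,ds=-1<F(0).
\]
\end{ex}

Example~\ref{ex:KK} relies on homogeneity and on a boundary that is close to one fixed hyperplane. Our main result, Theorem~\ref{thm:main}, needs neither. It shows that quasiconvexity and \eqref{point} characterize lower semicontinuity without a recession function, on every domain that is flat at small scales. The normal may keep turning as the scale decreases, and the perimeter may be infinite. Theorem~\ref{thm:opt} shows that for $M\ge N\ge 2$ this class of domains is optimal: the failure seen in Example~\ref{ex:corner} occurs on \emph{every} Lipschitz domain outside it. For the remaining domains, Theorem~\ref{thm:rough} gives a criterion on blow-up limits of $\Omega$, and it removes the embedding assumption from \cite{BKK}.

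One might hope that the theorem of \cite{BKK} holds for all continuous integrands of linear growth, at least on Lipschitz domains. We show that it does not, for two independent reasons (Proposition~\ref{prop:counter}).

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:variants} studies the boundary condition on half-spaces and Lipschitz epigraphs, and Section~\ref{sec:loc} transfers it to $\Omega$. The characterizations are proved in Section~\ref{sec:char} and their optimality in Section~\ref{sec:opt}. Two interior lemmas are proved in the Appendix.

\section{Main results}\label{sec:results}

We write $\|\cdot\|_1$ for the norm of $L^1(\Omega)$, $(K)_r$ for the open $r$-neighborhood of a set $K$, and $d_U(x):=\dist(x,\RR^N\setminus U)$. Matrices carry the Frobenius norm. A sequence converges weakly$^*$ in $\BV$ if it is bounded in $\BV$ and converges in $L^1$, and \emph{w$^*$lsc} means sequentially lower semicontinuous for this convergence. We assume that
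\begin{gather}
f:\overline\Omega\times\RR^{M\times N}\to\RR\ \text{ is continuous},\tag{f:0}\label{f0}\\
|f(x,\xi)|\le C(1+|\xi|),\tag{f:1}\label{f1}\\
|f(x,\xi)-f(y,\xi)|\le\omega(|x-y|)(1+|\xi|),\tag{f:2}\label{f2}
\end{gather}
with a nondecreasing $\omega$ such that $\omega(0+)=0$. Condition \eqref{f2} is void if $f$ does not depend on $x$. It also follows from the assumptions of \cite{BKK}, under which $f/(1+|\xi|)$ extends continuously to the product of $\overline\Omega$ with the sphere compactification of $\RR^{M\times N}$. We say that $f$ \emph{has a recession function at $x$} if the upper limit defining $f^\infty(x,\xi)$ is a limit for every $\xi$.

A continuous $g:\RR^{M\times N}\to\RR$ is \emph{quasiconvex} if $\int_{\RR^N}(g(\xi+\nabla\varphi)-g(\xi))\ge0$ for all $\xi$ and all $\varphi\in C_c^\infty(\RR^N;\RR^M)$. Let $X_\delta(x_0)$ be the space of maps in $W^{1,1}(\Omega;\RR^M)$ that vanish outside a compact subset of $B_\delta(x_0)$.

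\begin{defn}[Quasi-sublinear growth from below \cite{BKK}]
A function $g$ is \emph{qslb at} $x_0\in\partial\Omega$ if for every $\eps>0$ there are $\delta>0$ and $C\ge0$ with
\[
\int_\Omega g(\nabla v)\,dx\ge-\eps\|\nabla v\|_1-C\quad\text{for all }v\in X_\delta(x_0).
\]
\end{defn}

\begin{defn}[Tangent sets]
Let $x_k\in\partial\Omega$, $x_k\to x_0$, $r_k\to0^+$ and $\Omega_k:=(\Omega-x_k)/r_k$. For an open set $D$, we write $\Omega_k\to D$ if $d_{\Omega_k}\to d_D$ locally uniformly. The collection of all such limits is $\Tan(\Omega,x_0)$, and
\[
\cN(x_0):=\{\nu\in S^{N-1}\mid H_\nu\in\Tan(\Omega,x_0)\}.
\]
We call $\Omega$ \emph{asymptotically Lipschitz} if there is $\ell\ge0$ such that every tangent set is, after a rotation, of the form $\{y_N>\gamma(y')\}$ with $\gamma(0)=0$ and $\operatorname{Lip}\gamma\le\ell$. We call $\Omega$ \emph{asymptotically flat} if all tangent sets are half-spaces $H_\nu$.
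\end{defn}

By the Arzel\`a--Ascoli theorem, every sequence $(\Omega_k)$ as above has a convergent subsequence. Lipschitz domains are asymptotically Lipschitz. Domains of class $C^1$ are asymptotically flat, and for them $\cN(x_0)$ consists of the outer normal alone. Reifenberg flat domains with vanishing constant \cite{KT} are asymptotically flat as well.

\begin{thm}\label{thm:main}
Let $\Omega$ be asymptotically flat and let \eqref{f0}--\eqref{f2} hold. Then $F$ is w$^*$lsc if and only if
\begin{enumerate}
\item[(i)] $f(x,\cdot)$ is quasiconvex for every $x\in\overline\Omega$, and
\item[(ii)] $f^\infty(x,a\otimes\nu)\ge0$ for all $x\in\partial\Omega$, $\nu\in\cN(x)$ and $a\in\RR^M$.
\end{enumerate}
If (i) holds, then (ii) is equivalent to
\begin{enumerate}
\item[(iii)] $f(x,\cdot)$ is qslb at $x$ for every $x\in\partial\Omega$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:rough}
Let $\Omega$ be any bounded open set and let \eqref{f0}--\eqref{f2} hold. Then (i) and (iii) imply that $F$ is w$^*$lsc. If $f$ has a recession function at every point of $\partial\Omega$, then moreover:
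\begin{enumerate}
\item[(a)] $F$ is w$^*$lsc if and only if (i) and (iii) hold.
\item[(b)] If $\Omega$ is asymptotically Lipschitz, $F$ is w$^*$lsc if and only if (i) holds and
\[
\int_Df^\infty(x,\nabla\varphi(y))\,dy\ge0
\]
for all $x\in\partial\Omega$, $D\in\Tan(\Omega,x)$ and $\varphi\in C_c^\infty(\RR^N;\RR^M)$.
\end{enumerate}
\end{thm}

For $M>N$ we let $f_e$ from \eqref{fe} act on the first $N$ rows of a matrix.

\begin{thm}\label{thm:opt}
Let $M\ge N\ge2$ and let $\Omega$ be asymptotically Lipschitz. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ is asymptotically flat.
\item[(b)] For integrands satisfying \eqref{f0}--\eqref{f2} and (i), whether $F$ is w$^*$lsc depends only on the values $f^\infty(x,\xi)$ with $x\in\partial\Omega$ and $\operatorname{rank}\xi\le1$.
\item[(c)] For each unit vector $e$, the functional with integrand $f_e$ is w$^*$lsc.
\end{enumerate}
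\end{thm}

\begin{prop}\label{prop:counter}
Let $M=N=2$.
\begin{enumerate}
\item[(a)] On the unit disc there is an integrand which satisfies \eqref{f0}, \eqref{f1} and (i), has a recession function at every point and vanishes near $\partial\Omega$, but for which $F$ is not w$^*$lsc.
\item[(b)] There are a quasiconvex $f=f(\xi)$ of linear growth and two Lipschitz domains, smooth except at $0$ and with the same tangent sets at $0$, such that $F$ is w$^*$lsc on one of them and not on the other. On the first one, $f$ is not qslb at $0$.
\end{enumerate}
\end{prop}

\begin{proof}[Idea of the proofs]
The main point is to pass from the tangent sets to $\Omega$. Without a recession function, $f$ has many blow-downs, and they need not be homogeneous. On a half-space we bound each of them from below by a function that is linear in the normal derivative and quasiconvex in the tangential ones. We then turn this bound into an inequality with weights supported \emph{away from} the boundary. Its error term is small if the weight varies slowly on the scale of the distance to the boundary. A partition of unity on $\Omega$ by such weights reduces everything to an interior compactness argument, in which only one length scale and one amplitude occur at a time. For Theorem~\ref{thm:opt}, the integrands $f_e$ force a Newtonian potential of each tangent set to be convex, and hence to solve the obstacle problem.
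\end{proof}

\begin{rem}
Thus \eqref{f2} cannot be omitted from Theorems~\ref{thm:main} and~\ref{thm:rough}, and the recession function cannot be omitted from Theorem~\ref{thm:rough}(a),(b). On Lipschitz domains without a recession function we prove a sufficient condition (Proposition~\ref{prop:transfer}) and a necessary one (Lemma~\ref{lem:nec}). They differ, and by Proposition~\ref{prop:counter}(b) the tangent sets alone cannot decide this case. We do not know whether Theorem~\ref{thm:opt} has an analogue for $1<M<N$. The influence of corners on functionals with boundary integrals is studied in \cite{CG}.
\end{rem}

\section{Variants of the boundary condition}\label{sec:variants}

We use the following standard facts \cite{Dac}, \cite[Section 2]{KK}. If $F$ is w$^*$lsc, then (i) holds. Under \eqref{f1} and (i), the functions $f(x,\cdot)$ are rank-one convex and Lipschitz with a common constant $L$. The quasiconvexity inequality extends to periodic test maps. Subtracting $f(x,0)$, we always assume that $f(x,0)=0$.

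Let $\cQ$ be the set of quasiconvex $L$-Lipschitz functions $g$ with $g(0)=0$. It is compact under locally uniform convergence and invariant under the scaling
\[
g_t(\xi):=g(t\xi)/t .
\]
A \emph{blow-down} of $g$ is a limit of $g_{t_k}$ with $t_k\to\infty$. If $\operatorname{rank}\xi\le1$, then $g_t(\xi)$ is monotone in $t$. So all blow-downs agree with $g^\infty$ on such matrices.

The next two lemmas are variants of results in \cite{KRa,KRb}. We need the second one for varying integrands. Both are proved in the Appendix.

\begin{lem}\label{lem:approx}
Let $U$ be open and bounded and $u\in\BV(U;\RR^M)$. There are $u_n\in C^\infty\cap W^{1,1}(U;\RR^M)$ with $u_n\to u$ in $L^1$ and $\int_Uh(x,\nabla u_n)\,dx\to\int_Udh(x,Du)$ for every integrand $h$ satisfying \eqref{f0}--\eqref{f2} and (i) on $\overline U$.
\end{lem}

\begin{lem}\label{lem:int}
Let $U$ be open and bounded, $g^n\to g$ in $\cQ$, and $w_n\in W^{1,1}(U;\RR^M)$ with $w_n\wstar w$ in $\BV$. If $g^n(\nabla w_n)\cL^N\wstar\mu$ in $U$, then $d\mu\ge dg(Dw)$ in $U$.
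\end{lem}

\begin{defn}
For an open set $D\subset\RR^N$ and $g\in\cQ$, the pair $(D,g)$ is \emph{stable} if $\int_Dg(\nabla\varphi)\ge0$ for all $\varphi\in C_c^\infty(\RR^N;\RR^M)$.
\end{defn}

By approximation, the inequality then holds for compactly supported Lipschitz maps. The next proof adapts the iterated tangent construction of \cite[Section 3]{KK}. We have homogeneity only in the normal directions, so we stop once these are exhausted and use quasiconvexity for the others.

\begin{prop}\label{prop:half}
Let $g\in\cQ$ be positively $1$-homogeneous on the subspace $\RR^M\otimes\nu$, where $|\nu|=1$. Then $(H_\nu,g)$ is stable if and only if $g(a\otimes\nu)\ge0$ for all $a\in\RR^M$.
\end{prop}

\begin{proof}
Let $\nu=e_N$. For necessity, take
\[
\varphi(y)=a\,(1-|y_N|)^+\min\{1,(R+1-|y'|)^+\},
\]
divide by $R^{N-1}$ and let $R\to\infty$.

For sufficiency, fix $\varphi$ and put $a_1:=\int_{H_\nu}\partial_N\varphi$. Choose $a_2,\dots,a_m$ spanning $\RR^M$, and let $A_i:=a_i\otimes\nu$. Starting from $g^0:=g$, define
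\[
g^i(\xi):=\lim_{t\to\infty}\big[g^{i-1}(\xi+tA_i)-t\,g^{i-1}(A_i)\big].
\]
Suppose that $g^{i-1}\in\cQ$ is positively homogeneous on $\RR^M\otimes\nu$. Then the bracket is convex in $t\ge0$ and bounded by $L|\xi|$ in modulus, hence nonincreasing. So the limit exists, and $g^i\le g^{i-1}$. Also $g^i\in\cQ$, and $g^i$ is again positively homogeneous on $\RR^M\otimes\nu$. Finally,
\[
g^i(\xi+sA_i)=g^i(\xi)+s\,g^{i-1}(A_i)\quad\text{for all }s\in\RR,
\]
and this identity passes from $g^i$ to $g^{i+1},\dots,g^m$.

Thus $h:=g^m\in\cQ$ satisfies $h\le g$ and $h(\xi+b\otimes\nu)=h(\xi)+p\cdot b$ for all $b$, where $p\in\RR^M$ and $p\cdot a_1=g(A_1)$. Write $\nabla\varphi=(\nabla'\varphi\,|\,\partial_N\varphi)$. For fixed $s$, the map $y\mapsto\varphi(y',s)$ is a periodic test map on a large cube, so $\int_{\RR^{N-1}}h(\nabla'\varphi(y',s)\,|\,0)\,dy'\ge0$. Therefore
\[
\int_{H_\nu}g(\nabla\varphi)\ge\int_{H_\nu}h(\nabla'\varphi\,|\,0)+p\cdot a_1\ge g(a_1\otimes\nu)\ge0.\qedhere
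\]
\end{proof}

The following variant of stability involves only the interior of $D$. We set $L':=L\sqrt{1+\ell^2}$.

\begin{lem}\label{lem:weight}
Let $D=\{y_N>\gamma(y')\}$ with $\operatorname{Lip}\gamma\le\ell$, and let $(D,g)$ be stable. Let $U\subset D$ be open, $w\in C^\infty(U;\RR^M)$, and let $\rho\ge0$ be Lipschitz with compact support in $U$. Then
\begin{equation}\label{weight}
\int_U\rho\,g(\nabla w)\,dy\ge-L'\int_Ud_D\,|\nabla\rho|\,|\nabla w|\,dy .
\end{equation}
\end{lem}

\begin{proof}
For $\theta\in C_c^\infty(U)$ put $z(y):=-\int_{y_N}^\infty(\theta\,\partial_Nw)(y',s)\,ds$. This map is smooth, and its support meets $\overline D$ in a compact set, so $\int_Dg(\nabla z)\ge0$. We have $\partial_Nz=\theta\,\partial_Nw$. For $i<N$, an integration by parts gives
\[
\partial_iz-\theta\,\partial_iw=\int_{y_N}^\infty(\partial_N\theta\,\partial_iw-\partial_i\theta\,\partial_Nw)(y',s)\,ds .
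\]
By Fubini's theorem,
\[
\int_D|\nabla z-\theta\nabla w|\le\int_U(y_N-\gamma(y'))|\nabla\theta||\nabla w| .
\]
Since $y_N-\gamma(y')\le\sqrt{1+\ell^2}\,d_D(y)$, it follows that
\[
\int_Ug(\theta\nabla w)\ge-L'\int_Ud_D|\nabla\theta||\nabla w| .
\]
By approximation, this holds for Lipschitz $\theta$ with compact support in $U$. Apply it to $\theta_s:=\min\{1,(\rho-s)^+/\kappa\}$, where $\kappa>0$, and integrate over $s>0$. Pointwise we have
\[
\int_0^\infty|\nabla\theta_s|\,ds\le|\nabla\rho|,\qquad
\Big|\int_0^\infty g(\theta_s\xi)\,ds-\rho\,g(\xi)\Big|\le L\kappa|\xi|\,\chi_{\{\rho>0\}} .
\]
Letting $\kappa\to0$ proves \eqref{weight}.
\end{proof}

\section{Localization results}\label{sec:loc}

In this section $\Omega$ is asymptotically Lipschitz, and $x_0\in\partial\Omega$, $g^0\in\cQ$ and $\eta\in(0,1)$ are fixed. Constants $C,c$ may depend on $\eta$. Note that $L'$ does not.

For $h\in C_c(\RR^N\times(0,\infty))$ and $(x,r)\in\RR^N\times(0,\infty)$ define
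\[
\langle h\rangle:=\iint h(z,s)\,dz\,\frac{ds}s,\qquad
h_{x,r}(y):=h\Big(\frac{y-x}r,\frac{d_\Omega(y)}r\Big),\qquad
d\pi:=\frac{dx\,dr}{r^{N+1}},
\]
with $h_{x,r}=0$ outside $\Omega$. A change of variables shows that
\begin{equation}\label{partition}
\int h_{x,r}(y)\,d\pi(x,r)=\langle h\rangle\quad\text{for every }y\in\Omega .
\end{equation}
Take probability densities $\phi\in C_c^1(\RR^N)$ and $\psi\in C_c^1((-2,-1))$, and let
\[
\alpha(z,s):=\phi(z)R^{-1}\psi(R^{-1}\log s).
\]
Then $\langle\alpha\rangle=1$ and $\langle s(|\nabla_z\alpha|+|\partial_s\alpha|)\rangle\le e^{-R}\|\nabla\phi\|_{L^1}+R^{-1}\|\psi'\|_{L^1}$. For large $R$ we can therefore fix a nonnegative $\beta\in C_c(\RR^N\times(0,\infty))$ with
\begin{equation}\label{beta}
\langle\beta\rangle\le\eta,\qquad\beta>s(|\nabla_z\alpha|+|\partial_s\alpha|)\ \text{ on }\supp\alpha .
\end{equation}

We call $(x,r)$ a \emph{window}. Its \emph{amplitude} for $v\in W^{1,1}(\Omega;\RR^M)$ is
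\[
t:=r^{-N}\int_\Omega\beta_{x,r}|\nabla v|\,dy .
\]
The window is \emph{bad} for $v$ if
\[
\int_\Omega\alpha_{x,r}\,g^0(\nabla v)\,dy<-(L'+1)\,t\,r^N .
\]
Let $\mathcal B(v,T)$ be the set of bad windows with amplitude $t>T$.

\begin{lem}\label{lem:sum}
Let $v\in X_\delta(x_0)$ and $T>0$. Every bad window satisfies $t>0$ and $|x-x_0|+r\le C\delta$, and
\begin{equation}\label{sum}
\int_\Omega g^0(\nabla v)\,dy\ge-(L'+1)\eta\|\nabla v\|_1-CT\delta^N-C\int_{\mathcal B(v,T)}t\,r^N\,d\pi .
\end{equation}
\end{lem}

\begin{proof}
Since $\alpha\le C\beta$, every window satisfies $|\int\alpha_{x,r}g^0(\nabla v)|\le Ctr^N$. So a bad window has $t>0$.

For a bad window there is $y_0\in\Omega\cap B_\delta(x_0)$ with $\alpha_{x,r}(y_0)>0$. As $d_\Omega(y_0)<\delta$, we get $|x-x_0|+r\le C\delta$ and $\supp\beta_{x,r}\subset B_{C\delta}(x_0)$. By \eqref{beta} and uniform continuity, $\beta_{x,r}\ge c$ on $B_{cr}(y_0)$. Hence
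\[
r^N\le C\int_{\Omega\cap B_{C\delta}(x_0)}\beta_{x,r}\,dy .
\]
By \eqref{partition}, the integral of $r^N\,d\pi$ over all bad windows is thus at most $C\delta^N$.

Again by \eqref{partition},
\[
\int_\Omega g^0(\nabla v)=\int\Big(\int_\Omega\alpha_{x,r}g^0(\nabla v)\Big)d\pi,\qquad
\int t\,r^N\,d\pi\le\eta\|\nabla v\|_1 .
\]
Splitting the first integral into windows that are not bad, bad windows with $t\le T$, and $\mathcal B(v,T)$ gives \eqref{sum}.
\end{proof}

\begin{lem}\label{lem:window}
Let $(x_k,r_k)\to(x_0,0)$, and suppose that $(x_k,r_k)$ is bad for some $v_k\in W^{1,1}(\Omega;\RR^M)$, with amplitude $t_k$. Then, along a subsequence, $(\Omega-x_k)/r_k\to D$ and $g^0_{t_k}\to g$, where $D$ is a translate of a set in $\Tan(\Omega,x_0)$ and $(D,g)$ is not stable.
\end{lem}

\begin{proof}
Since $\alpha_{x_k,r_k}\not\equiv0$, we have $\dist(x_k,\partial\Omega)\le Cr_k$. So the limits exist along a subsequence, and $D$ has the stated form. Put
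\[
\Omega_k:=\frac{\Omega-x_k}{r_k},\qquad w_k(y):=\frac{v_k(x_k+r_ky)}{t_kr_k},\qquad\alpha_k(y):=\alpha(y,d_{\Omega_k}(y)),
\]
and define $\beta_k$ in the same way. Then
\begin{equation}\label{norm}
\int\beta_k|\nabla w_k|=1,\qquad\int\alpha_k\,g^0_{t_k}(\nabla w_k)<-(L'+1).
\end{equation}
The weights converge uniformly to $\alpha_\infty(y):=\alpha(y,d_D(y))$ and $\beta_\infty(y):=\beta(y,d_D(y))$. By \eqref{beta}, $d_D|\nabla\alpha_\infty|\le\beta_\infty$, and $\beta_\infty>0$ on the compact set
\[
S:=\{y\mid(y,d_D(y))\in\supp\alpha\}.
\]
Choose a smooth bounded open set $U\supset S$ with $\beta_\infty>0$ on $\overline U$. For large $k$ we have $\beta_k\ge c$ on $U$, so that $U\subset D\cap\Omega_k$, and the supports of the $\alpha_k$ lie in a fixed compact subset of $U$.

By \eqref{norm}, $(\nabla w_k)$ is bounded in $L^1(U)$. After subtracting constants on the components of $U$, a subsequence converges weakly$^*$ in $\BV(U;\RR^M)$ to some $w$. Lemma~\ref{lem:int} and \eqref{norm} give
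\[
\int_U\alpha_\infty\,dg(Dw)+L'\int_U\beta_\infty\,d|Dw|\le-1 .
\]
By Lemma~\ref{lem:approx}, the left hand side is still negative for some smooth $w$. Thus \eqref{weight} fails for $\rho=\alpha_\infty$, and $(D,g)$ is not stable.
\end{proof}

\begin{prop}\label{prop:transfer}
If $(D,g)$ is stable for every $D\in\Tan(\Omega,x_0)$ and every blow-down $g$ of $g^0$, then $g^0$ is qslb at $x_0$.
\end{prop}

\begin{proof}
There is $k$ such that $\mathcal B(v,k)=\emptyset$ for all $v\in X_{1/k}(x_0)$. Otherwise Lemmas~\ref{lem:sum} and~\ref{lem:window} would produce an unstable pair with $t_k\to\infty$. Now apply \eqref{sum} with $\delta=1/k$ and $T=k$, and recall that $\eta$ was arbitrary.
\end{proof}

\section{Characterizations of weak$^*$ lower semicontinuity}\label{sec:char}

We begin with sufficiency. The use of an almost minimizer in Step~3 below is taken from \cite{Kro,BKK}. The exceptional set $S$ is needed only in Section~\ref{sec:opt}.

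\begin{prop}\label{prop:suff}
Let $\Omega$ be open and bounded, assume \eqref{f0}--\eqref{f2} and (i), and let $S\subset\partial\Omega$ be finite. Suppose that $f(x_0,\cdot)$ is qslb at each $x_0\in\partial\Omega\setminus S$. For $x_0\in S$, suppose that $\liminf F(v_k)\ge0$ whenever $v_k\in X_{1/k}(x_0)$ and $\sup_k\|\nabla v_k\|_1<\infty$. Then $F$ is w$^*$lsc.
\end{prop}

\begin{proof}
Let $u_n\wstar u$. By Lemma~\ref{lem:approx} we may assume that $u_n\in W^{1,1}$. Take a subsequence realizing $\liminf F(u_n)$ along which
\[
\chi_\Omega f(x,\nabla u_n)\cL^N\wstar\mu,\qquad\chi_\Omega|\nabla u_n|\cL^N\wstar\lambda\qquad\text{in }C(\overline\Omega)^* .
\]
Then $\lim F(u_n)=\mu(\overline\Omega)$. We show that $\mu(\Omega)\ge F(u)$ and $\mu(\partial\Omega)\ge0$.

\emph{Step 1 (Interior).} Let $x_0\in\Omega$. Lemma~\ref{lem:int} for the fixed integrand $f(x_0,\cdot)$, combined with \eqref{f2}, gives
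\[
d\mu\ge df(x,Du)-2\omega(r)\,d(\cL^N+\lambda)\quad\text{on }\Omega\cap B_r(x_0).
\]
These sets cover $\Omega$, so the inequality holds on $\Omega$. Letting $r\to0$ gives $\mu(\Omega)\ge F(u)$.

\emph{Step 2 (Isolating a part of the boundary).} Let $K\subset\partial\Omega$ be compact. Choose $\zeta_k\in C_c^\infty((K)_{1/k};[0,1])$ with $\zeta_k=1$ on $K$, and let $\tilde u_n\to u$ be the sequence from Lemma~\ref{lem:approx}. Since $u_n-\tilde u_n\to0$ in $L^1$,
\[
\limsup_{n\to\infty}\big\|\nabla\big(\zeta_k(u_n-\tilde u_n)\big)-\zeta_k\nabla u_n\big\|_1\le\int_\Omega\zeta_k\,d|Du|,
\]
which tends to $0$ as $k\to\infty$. Moreover,
\[
|f(x,\zeta_k\xi)-\zeta_kf(x,\xi)|\le2L\min\{\zeta_k,1-\zeta_k\}|\xi|,
\]
and $\zeta_k\to\chi_K$ pointwise. So for $n_k$ increasing fast enough, the maps $v_k:=\zeta_k(u_{n_k}-\tilde u_{n_k})$ satisfy
\[
F(v_k)\to\mu(K),\qquad\|\nabla v_k\|_1\to\lambda(K).
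\]
In particular, $\mu(\{x_0\})\ge0$ for $x_0\in S$.

\emph{Step 3 (Boundary).} Let $x_0\in\partial\Omega\setminus S$ and $\eps>0$. Choose $\delta$ with $\omega(\delta)\le\eps$ such that
\[
G(v):=\int_\Omega f(x_0,\nabla v)\,dx+\eps\|\nabla v\|_1
\]
is bounded below on $X_\delta(x_0)$. Let $K\subset\partial\Omega\cap B_\delta(x_0)$ be compact, and take $v_k$ from Step~2. For each $w\in X_\delta(x_0)$,
\[
|G(w+v_k)-G(w)-G(v_k)|\le2(L+\eps)\int_{\Omega\cap(K)_{1/k}}|\nabla w|\to0 .
\]
Hence $\liminf G(v_k)\ge\inf_{X_\delta(x_0)}G-G(w)$. Optimizing in $w$ gives $\liminf G(v_k)\ge0$. By \eqref{f2} and $|\Omega\cap(K)_{1/k}|\to0$, it follows that $\mu(K)\ge-2\eps\lambda(K)$. Inner regularity and a countable covering yield $\mu\ge-2\eps\lambda$ on $\partial\Omega\setminus S$. Since $\eps$ is arbitrary, $\mu(\partial\Omega)\ge0$.
\end{proof}

\begin{lem}\label{lem:nec}
Let $\Omega$ be asymptotically Lipschitz, assume \eqref{f0}--\eqref{f2}, and let $F$ be w$^*$lsc. Let $x_k\in\partial\Omega$, $x_k\to x_0$, $r_k\to0^+$ and $t_k:=r_k^{-N}$. If $\Omega_k:=(\Omega-x_k)/r_k\to D$ and $f(x_0,\cdot)_{t_k}\to g$, then $(D,g)$ is stable.
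\end{lem}

\begin{proof}
We first check that $\chi_{\Omega_k}\to\chi_D$ outside the null set $\partial D$. This is clear on $D$. Suppose that $y\notin D$ lies in infinitely many $\Omega_k$. Since $d_{\Omega_k}(y)\to0$, there are $y_k\in\partial\Omega_k$ with $y_k\to y$ along a subsequence. Then $D-y\in\Tan(\Omega,x_0)$. Every tangent set has $0$ on its boundary, so $y\in\partial D$.

For $\varphi\in C_c^\infty(\RR^N;\RR^M)$, the maps $u_k(x):=r_k^{1-N}\varphi((x-x_k)/r_k)$ converge weakly$^*$ to $0$. By \eqref{f2},
\[
F(u_k)=\int_{\Omega_k}t_k^{-1}f(x_k+r_ky,t_k\nabla\varphi)\,dy\to\int_Dg(\nabla\varphi)\,dy,
\]
and this limit is at least $F(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be w$^*$lsc, so that (i) holds. For $x\in\partial\Omega$ and $\nu\in\cN(x)$, Lemma~\ref{lem:nec} shows that $(H_\nu,g)$ is stable for some blow-down $g$ of $f(x,\cdot)$. Every blow-down equals $f^\infty(x,\cdot)$ on $\RR^M\otimes\nu$. Thus Proposition~\ref{prop:half} gives (ii).

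If (i) and (ii) hold, the same proposition shows that $(H_\nu,g)$ is stable for \emph{every} blow-down $g$. Then Proposition~\ref{prop:transfer} gives (iii). Finally, (i) and (iii) imply that $F$ is w$^*$lsc, by Proposition~\ref{prop:suff} with $S=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
The first assertion is Proposition~\ref{prop:suff}. If $f$ has a recession function at $x_0$, then $g:=f^\infty(x_0,\cdot)$ is the only blow-down of $f(x_0,\cdot)$. So (b) follows from Lemma~\ref{lem:nec} and Propositions~\ref{prop:transfer} and~\ref{prop:suff}.

It remains to prove that (iii) is necessary in (a). Let $F$ be w$^*$lsc and $x_0\in\partial\Omega$. For each $\eps>0$ we have $|f(x_0,\xi)-g(\xi)|\le\eps|\xi|+C_\eps$. Together with \eqref{f2}, this shows that
\begin{equation}\label{conc}
\liminf\int_\Omega g(\nabla u_n)\ge0\quad\text{if }u_n\in X_{1/n}(x_0)\text{ and }u_n\wstar0,
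\end{equation}
and likewise along subsequences.

Suppose that $f(x_0,\cdot)$ is not qslb at $x_0$. Then there are $\eps>0$ and $v_n\in X_{1/n}(x_0)$ with $\int_\Omega f(x_0,\nabla v_n)<-2\eps\|\nabla v_n\|_1-1$. For large $n$ this implies $\int_\Omega g(\nabla v_n)<-\eps\|\nabla v_n\|_1$. By the homogeneity of $g$, we may rescale so that $\|\nabla v_n\|_1=1$ and $\int_\Omega g(\nabla v_n)<-\eps$. In particular, $g(\xi)<0$ for some $\xi$.

By \eqref{conc}, $\|v_n\|_1\ge c>0$ for large $n$. Put
\[
\theta_n:=|v_n|/\|v_n\|_1,\qquad u_n(x):=\theta_n(x)\,\xi(x-x_0).
\]
Then $\|\theta_n\|_1=1$ and $\|\nabla\theta_n\|_1\le1/c$. Consequently,
\[
\|u_n\|_1\le\frac{|\xi|}n,\qquad\|\nabla u_n-\theta_n\xi\|_1\le\frac{|\xi|}{cn}.
\]
Thus $u_n\wstar0$ and $\int_\Omega g(\nabla u_n)\to g(\xi)<0$, contradicting \eqref{conc}.
\end{proof}

\section{Optimality of the assumptions}\label{sec:opt}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
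Theorem~\ref{thm:main} shows that (a) implies (b). Assume (b). The convex integrand $\max\{f_e,0\}$ agrees with $f_e$ on matrices of rank at most one, by Example~\ref{ex:corner}. Its functional is w$^*$lsc by Theorem~\ref{thm:rough}. This gives (c).

Assume (c), and let $D$ be a tangent set. By Lemma~\ref{lem:nec}, all pairs $(D,f_e)$ are stable. Let $\Phi$ be the radial fundamental solution of $\Delta\Phi=\delta_0$ and fix $q\notin\overline D$. For $y\in D$, let $P_y$ be the second order Taylor polynomial of $\Phi(\cdot-y)$ at $q$, which is harmonic. Define
\[
V(p):=\int_D\big(\Phi(p-y)-P_y(p)\big)\,dy .
\]
The integrand is $O(|y|^{-N-1})$ at infinity, locally uniformly in $p$. So $V\in C^1(\RR^N)$, $\Delta V=\chi_D$, $V(q)=0$ and $\nabla V(q)=0$.

Let $\rho\in C_c^\infty(\RR^N)$ be a probability density, and put $\varphi:=\nabla(\Phi*\rho)-\nabla\Phi(\cdot-q)$, with additional zero components if $M>N$. This map is smooth near $\overline D$, and $|\varphi|+|y||\nabla\varphi|=O(|y|^{-N})$. By a cut-off argument it is admissible in the stability inequality. In $D$, the matrix $\nabla\varphi$ is symmetric with trace $\rho\ge0$. Therefore
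\[
0\le\int_Df_e(\nabla\varphi)=\int_De\cdot\nabla\varphi\,e=\int_{\RR^N}V\,\partial_e^2\rho .
\]
As $e$ and $\rho$ are arbitrary, $V$ is convex. Hence $V\ge0$ and $0\le\nabla^2V\le\chi_DI$.

It follows that $V$ is affine on the connected set $\RR^N\setminus\overline D$, and so it vanishes on $\RR^N\setminus D$. The convex set $\{V=0\}$ is the closure of its interior, and this interior cannot meet $D$ because $\Delta V=1$ there. Thus $\{V=0\}=\RR^N\setminus D$, and $V$ solves the obstacle problem
\[
V\ge0,\qquad\Delta V=\chi_{\{V>0\}}\quad\text{in }\RR^N .
\]
By the classification of Eberle, Figalli and Weiss \cite{EFW}, the zero set of such a solution, if it has interior points, is a half-space, an ellipsoid, a paraboloid, or a cylinder over an ellipsoid or a paraboloid. Since $D$ is a Lipschitz epigraph, $\RR^N\setminus D$ contains an open cone. Among the listed sets only the half-space does. This proves (a).
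\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}(a)]
By \cite{Mul}, there is a quasiconvex, positively $1$-homogeneous function $h:\RR^{2\times2}\to\RR$ that is not convex. It has a point of differentiability $\zeta$ such that $h(\xi_0)<Dh(\zeta):\xi_0$ for some $\xi_0$. Otherwise $h$ would be the supremum of its tangent linear functions. The functions
\[
g^k(\xi):=h(k\zeta+\xi)-h(k\zeta)-Dh(\zeta):\xi
\]
are quasiconvex and uniformly Lipschitz, and they tend to $0$ locally uniformly.

Let $x_k:=2^{-k}e_1$ and $r_k:=2^{-k-2}$ for $k\ge1$. The balls $B_{r_k}(x_k)$ are disjoint. With a probability density $\phi\in C_c(B_{1/2})$, put
\[
f(x,\xi):=\sum_k\phi\Big(\frac{x-x_k}{r_k}\Big)g^k(\xi).
\]
This integrand is continuous, also at $x=0$, and has all the other stated properties. Choose $\varphi\in C_c^\infty(B_1;\RR^2)$ with $\nabla\varphi=\xi_0$ on $B_{1/2}$. Then $u_k(x):=r_k^{-1}\varphi((x-x_k)/r_k)$ converges weakly$^*$ to $0$. Since $kr_k^2\to0$,
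\[
F(u_k)=r_k^2\,g^k(r_k^{-2}\xi_0)\to h(\xi_0)-Dh(\zeta):\xi_0<0=F(0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}(b)]
\emph{Step 1 (The integrand).} Let $E\subset\RR^{2\times2}$ be the plane of conformal matrices, and let $Q$ denote the quasiconvex envelope. Zhang \cite{Zha}, following the method of \cite{Mul}, proved that there is $c_0>0$ with $Q\dist(\cdot,K)\ge c_0\dist(\cdot,K)$ for all nonempty closed $K\subset E$. Let $T_j:=2^{10^j}$, so that $T_{j+1}=T_j^{10}$, and set
\[
K:=\{0\}\cup\bigcup_j\{\xi\in E\mid T_j\le|\xi|\le T_j^2\},\qquad f:=Q\dist(\cdot,K)-\tfrac{c_0}2\tr .
\]
This function has three properties.
\begin{enumerate}
\item[(P1)] $f\ge0$ on rank-one matrices, since there $\dist(\xi,E)=|\xi|/\sqrt2$ and $|\tr\xi|\le|\xi|$. By Proposition~\ref{prop:half}, every blow-down of $f$ is stable on every half-plane.
\item[(P2)] Blow-downs along $t_k\in[T_{j_k}^3,T_{j_k}^9]$ with $j_k\to\infty$ are nonnegative, because $\dist(\xi,K/t_k)\to|\xi|$.
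\item[(P3)] Blow-downs along subsequences of $(T_j^{3/2})$ are at most $g^*:=\dist(\cdot,E)-\frac{c_0}2\tr$, because $\dist(\xi,K/T_j^{3/2})\to\dist(\xi,E)$.
\end{enumerate}

\emph{Step 2 (The domains).} Fix $b\in C_c^\infty((1,2))$ with $b\le0$ and $b\not\equiv0$, and let $D_b:=\{y_2>b(y_1)\}$. In complex notation, consider $\varphi(z)=c(z+iR)^{-2}$. The integral of $\varphi'$ over the upper half-plane vanishes. For large $R$, its integral over the rest of $D_b$ does not. So we can choose $c\in\mathbb C$ with $\int_{D_b}\tr\nabla\varphi>0$. As $\nabla\varphi\in E$, a cut-off yields $\varphi\in C_c^\infty(\RR^2;\RR^2)$ with
\begin{equation}\label{unstable}
\int_{D_b}g^*(\nabla\varphi)<0 .
\end{equation}

Let $r_j=T_j^{-\sigma}$ with $\sigma\in\{3/4,3\}$. Let $\Omega$ be a bounded Lipschitz domain, smooth away from $0$, which near $0$ is the epigraph of $\sum_jr_jb(y_1/r_j)$. Consider a limit $D$ of $(\Omega-x_k)/\varrho_k$, where $(x_k,\varrho_k)\to(0,0)$ and $\dist(x_k,\partial\Omega)=O(\varrho_k)$. Bumps much smaller than $\varrho_k$ disappear in the limit, and much larger ones become straight. So $D$ is a half-plane unless, along a subsequence,
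\begin{equation}\label{res}
|x_k|\le Cr_{j_k},\qquad r_{j_k}/C\le\varrho_k\le Cr_{j_k}
\end{equation}
for some $C$ and $j_k\to\infty$. In that case $D$ is a dilated translate of $D_b$. Hence $\Tan(\Omega,0)$ consists of the tangent half-planes of $D_b$ and the sets $\kappa(D_b-y)$ with $\kappa>0$ and $y\in\partial D_b$. It does not depend on $\sigma$. Also $\Omega/r_j\to D_b$.

If $\sigma=3/4$, then $r_j^{-2}=T_j^{3/2}$. By (P3), \eqref{unstable} and Lemma~\ref{lem:nec}, $F$ is not w$^*$lsc.

\emph{Step 3 (The case $\sigma=3$).} Take $t_j:=T_{j+1}^{3/2}$ and $v_j:=t_jr_j\varphi(\cdot/r_j)$. Then $t_jr_j^2\to\infty$ and $\|\nabla v_j\|_1\le Ct_jr_j^2$. By (P3) and \eqref{unstable}, $\int_\Omega f(\nabla v_j)\le-c\,t_jr_j^2$ for large $j$. So $f$ is not qslb at $0$.

At all other boundary points $f$ is qslb, by (P1) and Proposition~\ref{prop:transfer}. To show that $F$ is w$^*$lsc we use Proposition~\ref{prop:suff} with $S=\{0\}$. Let $v_k\in X_{1/k}(0)$ with $\|\nabla v_k\|_1\le m$. Fix $\eta$ and use the windows of Section~\ref{sec:loc} with $g^0=f$. We claim that there is $n$ such that, for $k\ge n$, each window in $\mathcal B(v_k,n)$ satisfies
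\begin{equation}\label{few}
|x|\le nr_j,\quad r_j/n\le r\le nr_j,\quad t\le T_j^3\qquad\text{for some }j .
\end{equation}
If not, there are bad windows $(x_n,\varrho_n)\to(0,0)$ with amplitudes $t_n>n$ that violate \eqref{few}. Lemma~\ref{lem:window} gives an unstable limit $(D,g)$. By (P1), $D$ is not a half-plane, so \eqref{res} holds along a subsequence. For large $n$, the violation of \eqref{few} then means that $t_n>T_{j_n}^3$. On the other hand,
\[
t_n\le Cm\varrho_n^{-2}\le C'mT_{j_n}^6\le T_{j_n}^9 .
\]
By (P2), $g\ge0$, which contradicts instability. This proves the claim.

For each $j$, the windows in \eqref{few} have $\pi$-measure at most $Cn^4$ and satisfy $tr^2\le n^2T_j^{-3}$. By Lemma~\ref{lem:sum}, only indices with $r_j\le Cn/k$ occur. Since $\sum_jT_j^{-3}<\infty$, the last two terms in \eqref{sum}, with $T=n$ and $\delta=1/k$, tend to $0$ as $k\to\infty$. Thus $\liminf F(v_k)\ge-(L'+1)\eta m$, and $\eta$ is arbitrary.
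\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lem:approx} and~\ref{lem:int}}

Both proofs use Alberti's theorem \cite{Alb}: for $u\in\BV$, the matrix $dD^su/d|D^su|$ has rank one $|D^su|$-a.e.

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
By \cite[Lemma 1]{KRb}, there are smooth $u_n\to u$ in $L^1$ such that the measures $m_n:=(\cL^N,Du_n)$ converge weakly$^*$ to $m:=(\cL^N,Du)$, with $|m_n|(U)\to|m|(U)$. Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} gives
\[
\int_U\Psi\Big(x,\frac{dm_n}{d|m_n|}\Big)d|m_n|\to\int_U\Psi\Big(x,\frac{dm}{d|m|}\Big)d|m|
\]
for bounded continuous $\Psi$ on the product of $U$ with the unit sphere. By the portmanteau theorem, this extends to bounded Borel functions $\Psi$ that are continuous at $(x,\frac{dm}{d|m|}(x))$ for $|m|$-a.e.\ $x$.

Take $\Psi(x,s,\xi):=|s|\,h(x,\xi/|s|)$ for $s\ne0$, and $\Psi(x,0,\xi):=h^\infty(x,\xi)$. By \eqref{f2}, the Lipschitz bound and rank-one convexity, $\Psi$ is continuous wherever $s\ne0$ or $\operatorname{rank}\xi=1$. Alberti's theorem completes the proof.
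\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:int}]
We use the blow-up method of \cite{AD,FM}. We may assume that $|\nabla w_n|\cL^N\wstar\lambda$. Put $\sigma:=\cL^N+\lambda$ and write
\[
\cL^N=s\sigma,\qquad Dw=\xi\sigma,\qquad\mu=m\sigma,
\]
with bounded densities and $|\xi|\le1$. At $\sigma$-a.e.\ point where $s=0$ we have $\xi=a\otimes\nu$ for some $a$ and some unit vector $\nu$. Fix a $\sigma$-Lebesgue point $x_0$ of $(s,\xi,m)$ with this property, and use the same letters for the values at $x_0$. We must show that
\begin{equation}\label{goal}
m\ge s\,g(\xi/s)\ \text{ if }s>0,\qquad m\ge g^\infty(\xi)\ \text{ if }s=0 .
\end{equation}

Let $R:=2\sqrt N$. Since $\sigma\ge\cL^N$, there are $r_j\to0$ with $\sigma(B_{Rr_j}(x_0))\le2R^N\sigma(B_{r_j}(x_0))$. Along a subsequence,
\[
\frac{\sigma(x_0+r_j\,\cdot)}{\sigma(B_{r_j}(x_0))}\wstar\tau\quad\text{in }B_R,\qquad\tau(\overline B_1)\ge1 .
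\]
The numbers $t_j:=r_j^{-N}\sigma(B_{r_j}(x_0))$ tend to $t:=|B_1|/s\in(0,\infty]$, and $\cL^N/t_j\wstar s\tau$. For suitable constants $c_j$ and along a further subsequence, the maps $(w(x_0+r_j\,\cdot)-c_j)/(t_jr_j)$ converge in $L^1(B_R)$ to some $w^0$ with $Dw^0=\xi\tau$. If $s>0$, then $\tau=\cL^N/(st)$ and $w^0$ is affine. If $s=0$, then $w^0$ depends only on $y\cdot\nu$.

Choose an open cube $Q$ centered at $0$ with $\overline B_1\subset Q\Subset B_R$ and $\tau(\partial Q)=0$. If $s=0$, let one of its faces be orthogonal to $\nu$. Set $\bar\xi:=\xi\,\tau(Q)/|Q|$. For $n_j$ increasing fast enough,
\[
z_j:=\frac{w_{n_j}(x_0+r_j\,\cdot)-c_j}{t_jr_j}\qquad\text{and}\qquad h^j:=(g^{n_j})_{t_j}\in\cQ
\]
satisfy $h^j(\bar\xi)-g_{t_j}(\bar\xi)\to0$ and, in $B_R$,
\[
z_j\to w^0\text{ in }L^1,\qquad h^j(\nabla z_j)\cL^N\wstar m\tau,\qquad|\nabla z_j|\cL^N\wstar(1-s)\tau .
\]

Let $p_j$ be mollifications of $w^0$ at scales tending to $0$. The mean $\bar\xi_j$ of $\nabla p_j$ over $Q$ tends to $\bar\xi$, and $p_j(y)-\bar\xi_jy$ takes equal values on opposite faces of $Q$. For $\zeta\in C_c^\infty(Q;[0,1])$ put $\tilde z_j:=p_j+\zeta(z_j-p_j)$. Quasiconvexity gives $\int_Qh^j(\nabla\tilde z_j)\ge|Q|\,h^j(\bar\xi_j)$, while
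\[
\limsup_{j\to\infty}\int_Q|\nabla\tilde z_j-\nabla z_j|\le2\int_Q(1-\zeta)\,d\tau .
\]
Letting $\zeta$ increase to $\chi_Q$, we obtain $m\,\tau(Q)\ge|Q|\lim_jg_{t_j}(\bar\xi)$. The right hand side equals $\tau(Q)\,s\,g(\xi/s)$ if $s>0$, and $\tau(Q)\,g^\infty(\xi)$ if $s=0$. Since $\tau(Q)>0$, this is \eqref{goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alb} G.~Alberti. Rank one property for derivatives of functions with bounded variation. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 123:239--274, 1993.

\bibitem{AD} L.~Ambrosio and G.~Dal Maso. On the relaxation in $BV(\Omega;\RR^m)$ of quasi-convex integrals. \emph{J. Funct. Anal.}, 109:76--97, 1992.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of bounded variation and free discontinuity problems}. Clarendon Press, Oxford, 2000.

\bibitem{ADR} A.~Arroyo-Rabasa, G.~De Philippis, and F.~Rindler. Lower semicontinuity and relaxation of linear-growth integral functionals under PDE constraints. \emph{Adv. Calc. Var.}, 13:219--255, 2020.

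\bibitem{BaKK} M.~Ba\'{\i}a, S.~Kr\"omer, and M.~Kru\v{z}\'{\i}k. Generalized $W^{1,1}$-Young measures and relaxation of problems with linear growth. \emph{SIAM J. Math. Anal.}, 50:1076--1119, 2018. arXiv:1611.04160.

\bibitem{BKK} B.~Bene\v{s}ov\'a, S.~Kr\"omer, and M.~Kru\v{z}\'{\i}k. Boundary effects and weak$^*$ lower semicontinuity for signed integral functionals on BV. \emph{ESAIM Control Optim. Calc. Var.}, 21:513--534, 2015. arXiv:1405.0449.

\bibitem{CG} R.~Cristoferi and G.~Gravina. On the relaxation of functionals with contact terms on non-smooth domains. arXiv:2010.03212.

\bibitem{Dac} B.~Dacorogna. \emph{Direct methods in the calculus of variations}. Second edition, Springer, New York, 2008.

\bibitem{EFW} S.~Eberle, A.~Figalli, and G.~S. Weiss. Complete classification of global solutions to the obstacle problem. \emph{Ann. of Math. (2)}, 201:167--224, 2025.

\bibitem{FM} I.~Fonseca and S.~M\"uller. Relaxation of quasiconvex functionals in $BV(\Omega,\RR^p)$ for integrands $f(x,u,\nabla u)$. \emph{Arch. Ration. Mech. Anal.}, 123:1--49, 1993.

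\bibitem{KT} C.~E. Kenig and T.~Toro. Harmonic measure on locally flat domains. \emph{Duke Math. J.}, 87:509--551, 1997.

\bibitem{KK} B.~Kirchheim and J.~Kristensen. On rank one convex functions that are homogeneous of degree one. \emph{Arch. Ration. Mech. Anal.}, 221:527--558, 2016.

\bibitem{KRa} J.~Kristensen and F.~Rindler. Relaxation of signed integral functionals in BV. \emph{Calc. Var. Partial Differ. Equ.}, 37:29--62, 2010.

\bibitem{KRb} J.~Kristensen and F.~Rindler. Characterization of generalized gradient Young measures generated by sequences in $W^{1,1}$ and BV. \emph{Arch. Ration. Mech. Anal.}, 197:539--598, 2010.

\bibitem{Kro} S.~Kr\"omer. On the role of lower bounds in characterizations of weak lower semicontinuity of multiple integrals. \emph{Adv. Calc. Var.}, 3:387--408, 2010.

\bibitem{Mul} S.~M\"uller. On quasiconvex functions which are homogeneous of degree 1. \emph{Indiana Univ. Math. J.}, 41:295--301, 1992.

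\bibitem{Zha} K.~Zhang. On some quasiconvex functions with linear growth. \emph{J. Convex Anal.}, 5:133--146, 1998.

\end{thebibliography}
\end{document}
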